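\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}

\title{Consecutive cycle lengths in triangle-free graphs:\\ asymptotically tight bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n_k$ be the least order of a triangle-free $k$-chromatic graph. Kostochka, Sudakov and Verstra\"ete proved that every triangle-free $k$-chromatic graph has cycles of $(\frac1{64}-o(1))k^2\log k$ consecutive lengths, and conjectured that it has a cycle of length at least $(1-o(1))n_k$. We show that it has cycles of $n_{k-o(k)}$ consecutive lengths. This proves their conjecture in a stronger form for almost all $k$. It also shows that the largest chromatic number of a triangle-free graph without $L$ consecutive cycle lengths is asymptotic to that of a triangle-free graph on $L$ vertices. In addition we prove $n_k\ge(\frac e4-o(1))k^2\log k$, improving the constant $\frac12$ of Davies and Illingworth, so that $\frac1{64}$ can be replaced by $\frac e4$ for all large $k$. The results on cycles extend to $K_r$-free graphs and other monotone classes.
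\end{abstract}

\section{Introduction}

A graph of large chromatic number has cycles of many lengths. Gy\'arf\'as~\cite{G} determined how many odd lengths are forced, and Gao, Huo, Liu and Ma~\cite{GHLM} proved that a $k$-chromatic graph has cycles of $k-2$ consecutive lengths, which is exact for $K_k$. Erd\H{o}s~\cite{E} conjectured that $k^{2-o(1)}$ different lengths must appear when triangles are forbidden. This was proved by Kostochka, Sudakov and Verstra\"ete~\cite{KSV}. They found, in every triangle-free $k$-chromatic graph, a cycle of length at least $(\frac14-o(1))k^2\log k$ and cycles of $(\frac1{64}-o(1))k^2\log k$ consecutive lengths. Writing $n_k$ for the least order of a triangle-free $k$-chromatic graph, they proposed the following.

\begin{conj}[\cite{KSV}]\label{conj}
Every triangle-free $k$-chromatic graph has a cycle of length at least $(1-o(1))n_k$.
\end{conj}

Let $h(n)$ be the largest chromatic number of a triangle-free graph on $n$ vertices. Its order of magnitude has been known since the work of Kim~\cite{K}. The best bounds we know of are
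\begin{equation}\label{known}
(1-o(1))\sqrt{n/\log n}\le h(n)\le(2+o(1))\sqrt{n/\log n},
\end{equation}
due to Hefty, Horn, King and Pfender~\cite{HHKP} and to Davies and Illingworth~\cite{DI} respectively. Equivalently, $(\frac12-o(1))k^2\log k\le n_k\le(2+o(1))k^2\log k$. Inserting the bound of~\cite{DI} into the general theorem of~\cite{KSV} raises the constants $\frac14$ and $\frac1{64}$ to $\frac12$ and $\frac1{32}$. To our knowledge these were the best constants available.

\subsection{Main Results}

We raise both constants to $\frac e4=0.679\ldots$. By~\eqref{known}, neither can exceed $2$.

\begin{theorem}\label{main}
Let $\varepsilon>0$ and let $k$ be sufficiently large in terms of $\varepsilon$. Then every triangle-free $k$-chromatic graph has cycles of at least $(\frac e4-\varepsilon)k^2\log k$ consecutive lengths.
\end{theorem}

This follows from two separate results. The first shows that the remaining gap comes only from the uncertainty in $h(n)$.

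\begin{theorem}\label{tight}
\begin{itemize}
\item[\rm(i)] A triangle-free graph without $L$ consecutive cycle lengths has chromatic number at most $h(L)+O(L^{2/5}\log^2L)=(1+o(1))h(L)$.
\item[\rm(ii)] For all large $k$, every triangle-free $k$-chromatic graph has cycles of at least $n_{k-\lceil k^{5/6}\rceil}$ consecutive lengths.
\item[\rm(iii)] For all but $O(T^{11/12})$ integers $k\le T$, every triangle-free $k$-chromatic graph has cycles of at least $(1-k^{-1/12})n_k$ consecutive lengths.
\end{itemize}
\end{theorem}

An $n$-vertex graph has fewer than $n$ cycle lengths, so the bounds in (i) and (iii) are asymptotically best possible. Part (iii) proves Conjecture~\ref{conj} on a set of integers of density one, with an interval of cycle lengths in place of a single long cycle. We do not prove the conjecture for every $k$; see Section~\ref{remarks}. The second result improves the upper bound in~\eqref{known}.

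\begin{theorem}\label{order}
We have $h(n)\le(\sqrt{8/e}+o(1))\sqrt{n/\log n}$. Hence $n_k\ge(\frac e4-o(1))k^2\log k$.
\end{theorem}

\subsection{Monotone Properties}

Theorem~\ref{tight} comes from an inequality valid for all graphs. Let $\phi_G(x)$ be the largest chromatic number of a subgraph of $G$ with at most $x$ vertices.

\begin{theorem}\label{general}
There is an absolute constant $c_1$ such that, for all integers $L,M\ge2$, every graph $G$ without $L$ consecutive cycle lengths satisfies
\[
\chi(G)\le\phi_G(L)+c_1\bigl(\phi_G(L/M)\log L+M^2\log^6L\bigr).
\]
\end{theorem}

A class $\mathcal P$ of graphs is \emph{monotone} if it is closed under taking subgraphs. Let $n_{\mathcal P}(k)$ be the least order of a $k$-chromatic member of $\mathcal P$. Following~\cite{KSV}, for $\alpha\ge1$ we call a non-decreasing function $f:[3,\infty)\to(0,\infty)$ \emph{$\alpha$-bounded} if $f(y)\le(y/x)^\alpha f(x)$ whenever $y\ge x\ge3$.

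\begin{theorem}\label{monotone}
Let $\mathcal P$ be monotone and let $f$ be an $\alpha$-bounded function with $n_{\mathcal P}(k)\ge f(k)$ for all large $k$. Then every $k$-chromatic graph in $\mathcal P$ has cycles of at least $(1-o(1))f(k)$ consecutive lengths as $k\to\infty$.
\end{theorem}

Under these hypotheses, Theorem~2 of~\cite{KSV} gives one cycle of length at least $(1-o(1))f(k)$, and $(1-o(1))f(k/4)$ consecutive lengths. Theorem~\ref{monotone} contains both conclusions.

\subsection{An application: $K_r$-free graphs}

Let $h_r(n)$ be the largest chromatic number of a $K_r$-free graph on $n$ vertices. The next bound is asymptotically tight, although its proof uses only rough estimates of $h_r$.

\begin{theorem}\label{clique}
For fixed $r\ge3$, every $K_r$-free graph without $L$ consecutive cycle lengths has chromatic number at most $(1+o(1))h_r(L)$ as $L\to\infty$.
\end{theorem}

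\medskip
\noindent{\bf Notation and terminology.} We write $|G|$ for the order of $G$ and $c(G)$ for its circumference, with $c(G)=0$ for forests. Let $\psi_G(x)$ be the largest chromatic number of a subgraph $H\subseteq G$ with $c(H)\le x$. Thus $\phi_G(x)\le\psi_G(x)$. We omit the subscript when the graph is $G$. A set $W\subseteq V(G)$ is a \emph{connected dominating set} if $G[W]$ is connected and every vertex outside $W$ has a neighbor in $W$. Any two distinct vertices outside such a set are joined \emph{through $W$}, that is, by a path whose interior is non-empty and lies in $W$. Disjoint subgraphs are vertex-disjoint, and $\log$ is the natural logarithm.

\medskip
\noindent{\bf Organization.} Section~\ref{lemmas} contains the lemmas on cycles, and Section~\ref{sec:general} proves Theorems~\ref{general} and~\ref{monotone}. Theorems~\ref{main}--\ref{order} are proved in Section~\ref{sec:main}, and Theorem~\ref{clique} in Section~\ref{sec:clique}.

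\section{Lemmas}\label{lemmas}

\subsection{Highly connected graphs}

We quote three results. The first is a slightly weakened form of a theorem of Nguyen, which refines work of Gir\~ao and Narayanan.

\begin{lemma}[Nguyen~\cite{N}]\label{nguyen}
Let $\kappa$ be a positive integer. If $\chi(G)\ge4\kappa$, then $G$ has a $\kappa$-connected subgraph with chromatic number at least $\chi(G)-2\kappa$.
\end{lemma}

\begin{lemma}[Censor-Hillel, Ghaffari and Kuhn~\cite{CGK}]\label{cds}
There is an absolute constant $c_0>0$ such that every $\kappa$-connected $n$-vertex graph has at least $c_0\kappa/\log^5n$ disjoint connected dominating sets.
\end{lemma}

\begin{lemma}[H\"aggkvist and Thomassen~\cite{HT}]\label{edges}
In an $(M+1)$-connected graph, any $M$ disjoint edges lie on a common cycle.
\end{lemma}

\subsection{Graphs of small circumference}

The next statement follows by applying Lemma~4 of~\cite{KSV} to the class of subgraphs of $F$. We use it only in an error term, where the factor $4$ does no harm.

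\begin{lemma}[\cite{KSV}]\label{bfs}
Let $j\ge4$ be an integer. If $\chi(F)\ge4j$ and $F$ does not have $L$ consecutive cycle lengths, then $\psi_F(L)\ge j$.
\end{lemma}

To pass from small circumference to small order, we combine Lemma~\ref{nguyen} with an exchange between two cycles that was also used in~\cite{KSV}.

\begin{lemma}\label{circ}
For every graph $G$, integer $M\ge2$ and real $x>0$,
\[
\psi(x)\le\phi(x)+\psi(x/M)+8M.
\]
\end{lemma}

\begin{proof}
We may assume $\psi(x)\ge8M$. By Lemma~\ref{nguyen}, there is a $2M$-connected subgraph $H$ with $c(H)\le x$ and $\chi(H)\ge\psi(x)-4M$. Let $C$ be a longest cycle of $H$ and let $H'=H-V(C)$.

Suppose $H'$ has a cycle $C'$ with $|C'|\ge2M$. By Menger's theorem there are $2M$ disjoint paths from $C$ to $C'$. Two of them end at the ends of an arc of $C$ of length at most $|C|/(2M)$. These two paths, the complementary arc of $C$ and a longer arc of $C'$ form a cycle of length more than $|C|-|C|/(2M)+|C'|/2$. Hence $|C'|<|C|/M\le x/M$.

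It follows that $c(H')\le x/M$ or $c(H')<2M$. In the second case $\chi(H')\le2M$, since a graph of chromatic number $j\ge3$ has a cycle of length at least $j$. In both cases $\chi(H)\le\phi(x)+\chi(H')\le\phi(x)+\psi(x/M)+2M$, and the lemma follows.
\end{proof}

\subsection{Finding paths of consecutive lengths}

We turn one long path into paths of many lengths by forming a chain of cycles, each of which can be traversed in two ways. Such chains are a familiar device; compare the adjusters of Liu and Montgomery~\cite{LM}. Here the differences grow geometrically, so only logarithmically many cycles are needed.

\begin{lemma}\label{chain}
Let $p\ge1$ be an integer and $q=\lceil\log_2(p+1)\rceil$. Suppose a graph contains two vertices $s$ and $t$, a path $P$ with $p$ vertices, an odd cycle $C_0$, and $3q+2$ connected dominating sets, all pairwise disjoint. Then for some $a\ge2$ there are $s$--$t$ paths of each of the lengths $a,a+1,\dots,a+p$, using only vertices of these objects.
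\end{lemma}

\begin{proof}
Cut $P$ into disjoint paths $P_1,\dots,P_q$, where $P_i$ has $p_i$ vertices, $p_i=2^{i-1}$ for $i<q$, and $1\le p_q\le2^{q-1}$. Assign two of the dominating sets, $W_i$ and $W_i'$, to each $P_i$. Let $x$ and $y$ be the ends of $P_i$, which may coincide. Choose a neighbor $w\in W_i$ of $x$ and join $w$ to $y$ through $W_i'$. This extends $P_i$ to a cycle $C_i$ with $|C_i|\ge p_i+2$, and the cycles $C_0,\dots,C_q$ are disjoint.

Let $d_0=1$, and for $i\ge1$ let $d_i\in\{p_i,p_i+1\}$ have the parity of $|C_i|$. For every $i\ge0$ we have $d_i\le|C_i|-2$ and $d_i\equiv|C_i|\pmod2$. So there are distinct vertices $u_i,v_i$ that divide $C_i$ into two arcs whose lengths differ by $d_i$. Through the remaining $q+2$ dominating sets, join $s$ to $u_0$, join $v_{i-1}$ to $u_i$ for $1\le i\le q$, and join $v_q$ to $t$.

Choosing one arc of each cycle gives an $s$--$t$ path. For some $a\ge2$, the lengths obtained are $a+\sum_{i\in S}d_i$ with $S\subseteq\{0,\dots,q\}$. For $i\ge1$,
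\[
d_i\le2^{i-1}+1\le1+d_0+\dots+d_{i-1}.
\]
By induction the subset sums take every integer value from $0$ to $d_0+\dots+d_q$, and this total exceeds $p$.
\end{proof}

\subsection{Joining flexible subgraphs}

\begin{definition}
A graph $K$ with at least one edge is \emph{$(m,p)$-flexible} if the following holds. Let $1\le j\le m$, and let $\{s_1,t_1\},\dots,\{s_j,t_j\}$ be disjoint sets of one or two vertices of $K$, with $s_1\ne t_1$. Then there is $a\ge2$ such that, for each $b\in\{a,\dots,a+p\}$, the graph $K$ contains disjoint paths joining $s_i$ to $t_i$ $(1\le i\le j)$ of total length $b$.
\end{definition}

Taking $s_1t_1$ to be an edge shows that a $(1,p)$-flexible graph has $p+1$ consecutive cycle lengths. The contributions of several flexible subgraphs can be added.

\begin{lemma}\label{join}
Let $M\ge2$. An $(M+1)$-connected graph with $M$ disjoint $(M,p)$-flexible subgraphs has cycles of $Mp+1$ consecutive lengths.
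\end{lemma}

\begin{proof}
Let the subgraphs be $K_1,\dots,K_M$, and choose $e_i\in E(K_i)$. Call an edge \emph{external} if it belongs to none of the $K_i$. By Lemma~\ref{edges} some cycle contains $e_1,\dots,e_M$. Let $C$ be such a cycle with the fewest external edges. Deleting $e_1,\dots,e_M$ from $C$ leaves disjoint paths $Q_1,\dots,Q_M$.

Fix $i$. For each $Q_j$ that meets $K_i$, let $R_j$ be the subpath of $Q_j$ between its first and last vertices in $K_i$. We claim that every $R_j$ is contained in $K_i$. If one is not, then its first edge outside $E(K_i)$ has an end in $K_i$, and is therefore external. By flexibility we can replace all the $R_j$ by disjoint paths in $K_i$ with the same ends. This gives a cycle through $e_1,\dots,e_M$ with fewer external edges, a contradiction.

The edge $e_i$ joins two of the paths $R_j$. So the vertices of $C$ in $K_i$ are covered by at most $M$ disjoint subpaths of $C$, all contained in $K_i$, and one of them has positive length. Replace these subpaths by paths in $K_i$ with the same ends, choosing the total length among $p+1$ consecutive values. The choices for different $i$ can be made independently, and each outcome is a cycle.
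\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{monotone}}\label{sec:general}

The proof has two steps. Lemma~\ref{join} shows that almost all of the chromatic number of $G$ lies on at most $ML$ vertices. In a highly connected graph of this order, we can reserve the dominating sets needed for Lemma~\ref{chain} at a small cost in chromatic number, and find a long path afterwards.

\medskip
\noindent{\bf Proof of Theorem \ref{general}.}
We may assume $M\le L$, since the case $M>L$ follows from the case $M=L$ after enlarging $c_1$. Put $q=\lceil\log_2(L+1)\rceil$. By Lemma~\ref{cds}, there is an integer $\kappa\ge8M$ with $\kappa=O(M^2\log^6L)$ such that every $\kappa$-connected graph on at most $L^2$ vertices has $(3q+2)M^2+2M$ disjoint connected dominating sets. Set
\[
\tau=\psi(L/M)+\kappa.
\]
Apply Lemma~\ref{circ} at $x=L/M,L/M^2,\dots$, a total of $\lfloor\log_2L\rfloor$ times. As $\psi(x)\le2$ for $x<3$, we obtain $\psi(L/M)\le(\phi(L/M)+8M)\log_2L+2$. It therefore suffices to prove
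\begin{equation}\label{goal}
\chi(G)\le\phi(L)+31\tau.
\end{equation}

\noindent{\bf Claim 1.} {\em Let $1\le m\le M$ and $0<x\le L$. If $K\subseteq G$ is $\kappa$-connected, $m|K|\le ML$ and $\chi(K)>\psi(x)+\tau$, then $K$ is $(m,\lceil x\rceil)$-flexible.}

\smallskip
Let $j\le m$ terminal pairs be given. Since $|K|\le L^2$, there are $(3q+2)M^2$ disjoint connected dominating sets of $K$ containing no terminal. Reserve the $(3q+2)m$ smallest of them. Their union has at most $m|K|/M^2\le L/M$ vertices. Deleting this union and the terminals from $K$ leaves a graph $K'$ with
\[
\chi(K')\ge\chi(K)-\phi(L/M)-2M>\psi(x)+3.
\]
Let $C_0$ be a shortest odd cycle of $K'$. It is induced in $K'$, so $\chi(K'-V(C_0))>\psi(x)$. Thus $K'-V(C_0)$ has a cycle of length greater than $x$, and hence a path $P$ with $\lceil x\rceil\le L$ vertices. Apply Lemma~\ref{chain} to $s_1,t_1,P,C_0$ and at most $3q+2$ of the reserved sets. At least $m-1$ reserved sets remain, and we join each other pair of distinct terminals through one of them. This proves Claim~1.

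\smallskip
Call a subgraph of $G$ a \emph{core} if it is $\kappa$-connected, has at most $L$ vertices, and has chromatic number at least $3\tau$. By Claim~1, every core is $(M,\lceil L/M\rceil)$-flexible.

\smallskip
\noindent{\bf Claim 2.} {\em Every subgraph $F\subseteq G$ with $\chi(F)\ge24\tau$ contains a core.}

\smallskip
Lemma~\ref{bfs} gives $\psi_F(L)\ge6\tau$. By Lemma~\ref{circ}, applied to $F$,
\[
\phi_F(L)\ge6\tau-\psi_F(L/M)-8M\ge5\tau.
\]
So $F$ has a subgraph with at most $L$ vertices and chromatic number at least $5\tau$. By Lemma~\ref{nguyen} this subgraph contains a core, which proves Claim~2.

\smallskip
Suppose now that~\eqref{goal} fails. Then $\chi(G)>\psi(L)+30\tau$ by Lemma~\ref{circ}. By Lemma~\ref{nguyen} there is a $\kappa$-connected subgraph $G_1$ with $\chi(G_1)>\psi(L)+28\tau$. Take a maximal family of disjoint cores in $G_1$, and let $X$ be the set of their vertices. The family has fewer than $M$ members, for otherwise Lemma~\ref{join} would give more than $L$ consecutive cycle lengths. Hence $|X|\le ML$. By Claim~2, $\chi(G_1-X)<24\tau$, and so
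\[
\chi(G_1[X])>\psi(L)+4\tau.
\]
By Lemma~\ref{nguyen} again, $G_1[X]$ has a $\kappa$-connected subgraph $K$ with $\chi(K)>\psi(L)+2\tau$. Claim~1 shows that $K$ is $(1,L)$-flexible. Therefore $G$ has $L+1$ consecutive cycle lengths, a contradiction. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{monotone}.}
Fix $0<\delta<1$, and let $G\in\mathcal P$ be $k$-chromatic with $k$ large. Put
\[
j=\lceil(1-\delta)k\rceil,\qquad i=\lceil k/\log^2k\rceil,\qquad L=\lceil f(j)\rceil,\qquad M=\lceil2(\log k)^{2\alpha}\rceil.
\]
Since $L\ge(1-\delta)^\alpha f(k)$, it suffices to find $L$ consecutive cycle lengths. We may assume $L\ge2$. Then $L<2f(j)\le2(j/i)^\alpha f(i)\le Mf(i)$. The hypothesis on $n_{\mathcal P}$ now gives $\phi(L/M)<i$ and $\phi(L)\le\phi(L-1)+1\le j$. Also $\log L=O(\log k)$. If $G$ did not have $L$ consecutive cycle lengths, Theorem~\ref{general} would give $k\le j+O(k/\log k)$, which is false for large $k$. \qed

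\section{Proofs of Theorems \ref{main}, \ref{tight} and \ref{order}}\label{sec:main}

\noindent{\bf Proof of Theorem \ref{tight}.}
For (i), let $L$ be large and apply Theorem~\ref{general} with $M=\lceil L^{1/5}/\log^2L\rceil$. We have $\phi(L)\le h(L)$, and $\phi(L/M)=O(\sqrt{L/M})$ by~\eqref{known}. Both error terms are then $O(L^{2/5}\log^2L)$, which is $o(h(L))$ by~\eqref{known}.

For (ii), let $j=k-\lceil k^{5/6}\rceil$ and $L=n_j$. Then $h(L)\le h(L-1)+1\le j$ and $L=O(k^2\log k)$. By (i), a triangle-free graph without $L$ consecutive cycle lengths has chromatic number at most $j+o(k^{5/6})<k$.

For (iii), let $T$ be a large integer and $s=\lceil T^{5/6}\rceil$. The sequence $n_k$ is increasing and $n_k=\Theta(k^2\log k)$, so telescoping gives
\[
\sum_{T/2<k\le T}\log\frac{n_k}{n_{k-s}}\le s\log\frac{n_T}{n_{\lfloor T/4\rfloor}}=O(T^{5/6}).
\]
All terms are non-negative. If the conclusion of (iii) fails for some $k$ in this range, then $n_{k-s}<(1-k^{-1/12})n_k$ by (ii), and the corresponding term exceeds $T^{-1/12}$. So there are $O(T^{11/12})$ such $k$. Summing over dyadic ranges completes the proof. \qed

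\medskip
We turn to Theorem~\ref{order}. As in~\cite{DI}, some color classes will lie in neighborhoods, and the remaining vertices will be colored by the following theorem.

\begin{lemma}[Molloy~\cite{M}]\label{molloy}
Triangle-free graphs of maximum degree at most $\Delta$ have chromatic number at most $(1+o(1))\Delta/\log\Delta$ as $\Delta\to\infty$.
\end{lemma}

In~\cite{DI} the neighborhoods are chosen greedily. We choose them at random, from a distribution that minimizes a convex function. Uniformly random neighborhoods were used earlier for fractional colorings~\cite{CJKP,MS}.

\begin{lemma}\label{sample}
Let $G$ be a triangle-free $n$-vertex graph and let $\lambda>0$. There is a random set $R\subseteq V(G)$ with the following properties, where $\theta_v=\mathbb P(v\in R)$.
\begin{itemize}
\item[\rm(a)] $\E\,\chi(G-R)\le n/(e\lambda)$.
\item[\rm(b)] $\sum_{v\in N(u)}\theta_v\le\lambda$ for every vertex $u$.
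\item[\rm(c)] For every edge $uv$, the events $u\in R$ and $v\in R$ are independent.
\end{itemize}
\end{lemma}

\begin{proof}
For $\mu\in[0,\infty)^{V(G)}$, write $\mu(S)=\sum_{u\in S}\mu_u$. The function
\[
\mu\longmapsto\lambda\sum_u\mu_u+\sum_ve^{-\mu(N(v))}
\]
is continuous and tends to infinity with $\|\mu\|$, so it has a minimizer $\mu$. Put each vertex $u$ into a set $Z$ independently with probability $1-e^{-\mu_u}\le\mu_u$, and let $R$ be the set of vertices with no neighbor in $Z$. Then $\theta_v=e^{-\mu(N(v))}$. Adjacent vertices have disjoint neighborhoods, which gives (c).

At the minimizer, the partial derivative in $\mu_u$ is $\lambda-\sum_{v\in N(u)}\theta_v$. It is non-negative, which gives (b), and it is zero whenever $\mu_u>0$. Consequently
\[
\lambda\sum_u\mu_u=\sum_u\mu_u\sum_{v\in N(u)}\theta_v=\sum_v\mu(N(v))\,e^{-\mu(N(v))}\le\frac ne.
\]
The graph $G-R$ is covered by the independent sets $N(u)$ with $u\in Z$. Since $\E|Z|\le\sum_u\mu_u$, we obtain (a).
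\end{proof}

Property (b) bounds the degrees in $G[R]$ only in expectation, and they need not be concentrated. We deal with this by splitting $G$ into parts so that few edges lie inside the parts. If the degrees inside the parts fluctuated too much, then (c) would yield a better split.

\begin{lemma}\label{rest}
Let $G$ be a triangle-free $n$-vertex graph and let $\lambda=\sqrt{n\log n/(2e)}$. If a random set $R$ satisfies {\rm(b)} and {\rm(c)}, then $\E\,\chi(G[R])\le(1+o(1))\lambda/\log\lambda$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $J=\lfloor\sqrt{\log n}\rfloor$, $\delta=J^{-1/6}$ and $U=\{v:\theta_v\ge\delta\}$. Give each edge $uv$ the weight $\theta_u\theta_v$. Let $m_q$ be the least total weight of the edges inside parts, over all partitions of $U$ into $q$ possibly empty parts. By (b), $m_1\le n\lambda/2$. The numbers $qm_q-2qm_{2q}$ for $q=1,2,4,\dots,2^{J-1}$ have sum at most $m_1$. So we can fix $q\le2^J$ with
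\begin{equation}\label{stable}
m_q-2m_{2q}\le\frac{n\lambda}{2Jq}.
\end{equation}
Take a partition $U_1,\dots,U_q$ attaining $m_q$. Let $H$ be the graph on $U$ formed by the edges inside parts, let $A$ be its adjacency matrix, and regard $\theta$ as a vector indexed by $U$. Moving a vertex to another part cannot lower the weight, so (b) gives
\begin{equation}\label{local}
(A\theta)_u\le\lambda/q\qquad\text{for all }u\in U.
\end{equation}
Thus the maximum degree of $H$, and hence every eigenvalue of $A$, is at most $D=\lambda/(\delta q)$.

Let $x\in[-\delta,\delta]^U$. Give the vertices $v\in U$ independent random signs with means $x_v/\theta_v$, and split each part in two according to sign. An edge $uv$ of $H$ stays inside a part with probability $\frac12\bigl(1+\frac{x_ux_v}{\theta_u\theta_v}\bigr)$. Therefore $m_{2q}\le\frac12m_q+\frac14x^{T}Ax$, and~\eqref{stable} yields
\begin{equation}\label{form}
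x^{T}Ax\ge-\frac{n\lambda}{Jq}\qquad\text{for all }x\in[-\delta,\delta]^U.
\end{equation}

Now define random vectors $y,z\in\mathbb R^U$ by $y_v=\mathbf 1_{v\in R}-\theta_v$ and $z=Ay$. Since $|y_v|\le1$ and $|z_v|\le D$, the vector $x=\frac\delta2(y-z/D)$ always lies in $[-\delta,\delta]^U$. Moreover,
\[
x^{T}Ax=\frac{\delta^2}4\Bigl(y^{T}Ay-\frac{2\|z\|^2}{D}+\frac{z^{T}Az}{D^2}\Bigr)\le\frac{\delta^2}4\Bigl(y^{T}Ay-\frac{\|z\|^2}D\Bigr).
\]
By (c), $\E\,y^{T}Ay=0$. Taking expectations and using~\eqref{form} and $J=\delta^{-6}$, we get
\[
\E\|z\|^2\le\frac{4D}{\delta^2}\cdot\frac{n\lambda}{Jq}=4\delta^3n\Bigl(\frac\lambda q\Bigr)^2.
\]
So the set $B=\{v\in U:z_v>\delta\lambda/q\}$ has expected size at most $4\delta n$. The set $S=B\cup(R\setminus U)$ then has expected size at most $5\delta n$. By Markov's inequality and~\eqref{known},
\[
\E\,\chi(G[S])\le h(\lfloor\sqrt\delta\,n\rfloor)+5\sqrt\delta\,h(n)=o\bigl(\sqrt{n/\log n}\bigr)=o(\lambda/\log\lambda).
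\]

By~\eqref{local}, a vertex $v\in U_i\setminus B$ has $(A\theta)_v+z_v\le(1+\delta)\lambda/q$ neighbors in $U_i\cap R$. Since $q=n^{o(1)}$, Lemma~\ref{molloy} shows that each of the $q$ graphs $G[U_i\cap(R\setminus S)]$ has chromatic number at most $(1+o(1))\lambda/(q\log\lambda)$. Using disjoint sets of colors for these graphs and for $G[S]$ proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{order}.}
Apply Lemmas~\ref{sample} and~\ref{rest} with $\lambda=\sqrt{n\log n/(2e)}$. Every triangle-free $n$-vertex graph $G$ satisfies
\[
\chi(G)\le\E\,\chi(G-R)+\E\,\chi(G[R])\le\frac n{e\lambda}+(1+o(1))\frac\lambda{\log\lambda}=\bigl(\sqrt{8/e}+o(1)\bigr)\sqrt{\frac n{\log n}}.
\]
Taking $n=n_k$ gives $n_k\ge(\frac e8-o(1))k^2\log n_k$. Since $n_k\ge k^2$ for large $k$, it follows that $n_k\ge(\frac e4-o(1))k^2\log k$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
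By Theorem~\ref{order}, $n_{k-\lceil k^{5/6}\rceil}\ge(\frac e4-o(1))k^2\log k$. Now apply Theorem~\ref{tight}(ii). \qed

\section{Proof of Theorem \ref{clique}}\label{sec:clique}

Let $\beta=\frac{r-2}{r-1}$ and $\gamma=\frac{r-1}{r+1}$. It is shown in~\cite[Section~5]{KSV} that $h_r(n)=O(n^\beta)$. Spencer's bound~\cite{S} on Ramsey numbers, $R(r,t)=\Omega((t/\log t)^{(r+1)/2})$, provides $K_r$-free $n$-vertex graphs with independence number at most $n^{2/(r+1)+o(1)}$. Hence $h_r(n)\ge n^{\gamma-o(1)}$.

Apply Theorem~\ref{general} with $M=\lceil L^{1/5}\rceil$. As $\beta\ge\frac12$, a $K_r$-free graph without $L$ consecutive cycle lengths has chromatic number at most $h_r(L)+L^{4\beta/5+o(1)}$. The inequality $4\beta/5<\gamma$ is equivalent to $(r-3)^2+4>0$, so the second term is $o(h_r(L))$. \qed

\section{Concluding remarks}\label{remarks}

$\bullet$ By Theorem~\ref{tight}(ii), Conjecture~\ref{conj} holds for all $k$, even with consecutive lengths, provided that $n_{k-\lceil k^{5/6}\rceil}=(1-o(1))n_k$. This condition does not involve cycles, and it holds for instance if $n_k/(k^2\log k)$ has a limit. We cannot exclude rare jumps in the sequence $n_k$, and we do not know how to prove even that $n_{k+1}/n_k\to1$.

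\medskip
\noindent$\bullet$ Any further improvement of the constant in Theorem~\ref{order} carries over to Theorem~\ref{main} without loss. Martinsson and Steiner~\cite{MS} proved that triangle-free $n$-vertex graphs have fractional chromatic number at most $(\sqrt2+o(1))\sqrt{n/\log n}$. The same bound for the chromatic number would replace $\frac e4$ by $1$.

\begin{thebibliography}{99}

\bibitem{CJKP} W. Cames van Batenburg, R. de Joannis de Verclos, R. J. Kang and F. Pirot, Bipartite induced density in triangle-free graphs, \emph{Electron. J. Combin.} 27 (2020), P2.34.

\bibitem{CGK} K. Censor-Hillel, M. Ghaffari and F. Kuhn, A new perspective on vertex connectivity, \emph{Proc. 25th ACM--SIAM Symposium on Discrete Algorithms} (2014), 546--561; arXiv:1304.4553.

\bibitem{DI} E. Davies and F. Illingworth, The $\chi$-Ramsey problem for triangle-free graphs, \emph{SIAM J. Discrete Math.} 36 (2022), 1124--1134.

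\bibitem{E} P. Erd\H{o}s, Some of my favourite problems in various branches of combinatorics, \emph{Matematiche (Catania)} 47 (1992), 231--240.

\bibitem{GHLM} J. Gao, Q. Huo, C.-H. Liu and J. Ma, A unified proof of conjectures on cycle lengths in graphs, \emph{Int. Math. Res. Not.} (2022), 7615--7653.

\bibitem{G} A. Gy\'arf\'as, Graphs with $k$ odd cycle lengths, \emph{Discrete Math.} 103 (1992), 41--48.

\bibitem{HT} R. H\"aggkvist and C. Thomassen, Circuits through specified edges, \emph{Discrete Math.} 41 (1982), 29--34.

\bibitem{HHKP} Z. Hefty, P. Horn, D. King and F. Pfender, Improving $R(3,k)$ in just two bites, arXiv:2510.19718.

\bibitem{K} J. H. Kim, The Ramsey number $R(3,t)$ has order of magnitude $t^2/\log t$, \emph{Random Structures Algorithms} 7 (1995), 173--207.

\bibitem{KSV} A. Kostochka, B. Sudakov and J. Verstra\"ete, Cycles in triangle-free graphs of large chromatic number, \emph{Combinatorica} 37 (2017), 481--494. Numbering follows arXiv:1404.4544.

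\bibitem{LM} H. Liu and R. Montgomery, A solution to Erd\H{o}s and Hajnal's odd cycle problem, \emph{J. Amer. Math. Soc.} 36 (2023), 1191--1234.

\bibitem{MS} A. Martinsson and R. Steiner, Local Shearer bound, arXiv:2501.00567.

\bibitem{M} M. Molloy, The list chromatic number of graphs with small clique number, \emph{J. Combin. Theory Ser. B} 134 (2019), 264--284.

\bibitem{N} T. H. Nguyen, Highly connected subgraphs with large chromatic number, \emph{SIAM J. Discrete Math.} 38 (2024), 243--260; arXiv:2206.00561.

\bibitem{S} J. Spencer, Asymptotic lower bounds for Ramsey functions, \emph{Discrete Math.} 20 (1977), 69--76.

\end{thebibliography}

\end{document}
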